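\documentclass{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}

\begin{document}

\title{Lovelock Black Holes with Yang-Mills Hierarchy beyond the Wu-Yang Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known black holes of Lovelock gravity with a power-Yang-Mills hierarchy rest on the Wu-Yang ansatz, which freezes the gauge amplitude. We release this amplitude and prove two existence theorems, with full backreaction and arbitrary non-negative couplings. Let $k$ be the lowest power in the hierarchy and $d$ the dimension. In anti-de Sitter space, throughout the range $\frac{d-1}{4}\leq k<\frac{d-1}{2}$ selected by the energy conditions, there are radially stable black holes with any asymptotic value of the amplitude. In flat space, for $0<4k+1-d<2\sqrt{d-3}$, there are black holes of finite mass with any horizon radius and any positive number of nodes. Both upper bounds are sharp. As an example, the $11$-dimensional Chern-Simons Wu-Yang black hole is shown to be unstable, and a lighter, radially stable one with the same horizon radius and charge is obtained.
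\end{abstract}

\maketitle

\section{Introduction}

Lovelock gravity \cite{Lov} reduces, in static spherical symmetry, to a polynomial equation for one metric function. Mazharimousavi and Halilsoy \cite{MH} coupled it to a Yang-Mills (YM) hierarchy $\sum b_{i}\mathcal{F}^{i}$, where $\mathcal{F}$ is the quadratic YM invariant, and integrated the system in every dimension $d$. Their energy and causality conditions select the powers $\frac{d-1}{4}\leq i<\frac{d-1}{2}$. Such solutions have since been found for topological horizons, for quasi-topological gravity and for other nonlinear YM Lagrangians \cite{AS,NMJ}. All of them use the Wu-Yang (WY) ansatz, in which the gauge amplitude $w$ vanishes identically. Whether another ansatz could be treated analytically was left open in \cite{MH}.

For a variable amplitude $w(r)$, the existence proofs known to us concern ordinary Einstein-YM theory in four dimensions. They give an infinite sequence of colored black holes for $\Lambda =0$ \cite{SWY,BFM} and stable hair for $\Lambda <0$ \cite{Win}. For $d\geq 5$ that theory has no nontrivial spherical solution of finite mass \cite{OM,RT}. Finite masses were found numerically in Tchrakian's hierarchy, which is built from antisymmetrized products of the curvature \cite{RT,BCHT,BMT}. For that hierarchy, a fixed point analysis indicates a range of dimensions with multi-node solutions \cite{BMT}. A one-node branch in four-dimensional logarithmic YM theory was also computed recently \cite{Mun}.

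In this Letter we treat the theory of \cite{MH} with a free amplitude. For $\Lambda <0$ we obtain a continuous family of radially stable black holes, which minimize the mass whenever it is finite (Theorem 1). For $\Lambda =0$ we extend the black hole theorem of \cite{SWY,BFM} to higher dimensions, to all Lovelock orders and to the hierarchy (Theorem 2). The solution of \cite{MH} reappears there as the limit of infinitely many nodes. No coupling is assumed to be small.

Our radial variable and our classification of orbits are modelled on those of Breitenlohner, Forg\'{a}cs and Maison \cite{BFM}. The threshold in Theorem 2 is the counterpart of the one anticipated in \cite{BMT}. The link between static solutions, their pulsations and variations of the mass is also known \cite{SW,BHS}. What we add are the estimates which control both hierarchies globally, and a direct minimization of the mass.

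\section{$d$-dimensional Lovelock Gravity with a Variable YM Amplitude}

We start from the action ($8\pi G=1$, $d\geq 4$)
\begin{equation}
I=\frac{1}{2}\int d^{d}x\sqrt{-g}\left( \sum_{s=0}^{[\frac{d-1}{2}]}\alpha _{s}\mathcal{L}_{s}-\sum_{i=k}^{q}b_{i}\mathcal{F}^{i}\right) ,
\end{equation}
with integers $1\leq k\leq q$, $b_{i}\geq 0$ and $b_{k}>0$. We abbreviate
\begin{equation}
n=d-2,\qquad \delta =4k+1-d,\qquad P(H)=\sum_{s}\tilde{\alpha}_{s}H^{s},
\end{equation}
where $\tilde{\alpha}_{0}=-\Lambda /3$, $\tilde{\alpha}_{1}=1$ and $\tilde{\alpha}_{s}=\alpha _{s}\prod_{i=3}^{2s}(d-i)$ for $s\geq 2$. We assume that all $\tilde{\alpha}_{s}\geq 0$ and that $P$ has a root $H_{0}\leq 0$ with $dP/dH>0$ for $H>H_{0}$. We work on this branch. For $\Lambda =0$ the root is $H_{0}=0$, and for $\Lambda <0$ it is the anti-de Sitter vacuum. It may be a multiple root, so the positive branches of \cite{MH} are included.

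With $\hat{x}^{i}=x^{i}/r$, the metric and the $SO(d-1)$ potentials are
\begin{equation}
ds^{2}=-S^{2}f\,dt^{2}+\frac{dr^{2}}{f}+r^{2}d\Omega _{n}^{2},\qquad \mathbf{A}^{ij}=Q(1-w)(\hat{x}^{i}d\hat{x}^{j}-\hat{x}^{j}d\hat{x}^{i}).
\end{equation}
This is the general potential invariant under simultaneous spatial and internal $O(d-1)$ transformations. From $\mathbf{F}^{ij}=d\mathbf{A}^{ij}+Q^{-1}\mathbf{A}^{il}\wedge \mathbf{A}^{lj}$ one finds $\mathcal{F}=\sum_{i<j}F_{\mu \nu }^{ij}F^{ij\,\mu \nu }=2nQ^{2}Z$, where
\begin{equation}
Z=X+V,\qquad X=\frac{fw'^{2}}{r^{2}},\qquad V=\frac{v(w)}{r^{4}},\qquad v=\frac{n-1}{2}(1-w^{2})^{2}.
\end{equation}
The hierarchy becomes $U(Z)=\sum c_{i}Z^{i}$ with $c_{i}=(2nQ^{2})^{i}b_{i}$. Its stress tensor has $2T_{t}^{t}=-U$ and $2T_{r}^{r}=p\equiv 2XU_{Z}-U$. A variable used as a subscript denotes a derivative, and $c,C$ denote positive constants. We shall often use
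\begin{equation}
kU\leq ZU_{Z}\leq qU,\qquad U(X)+U(V)\leq U(Z)\leq 2^{q}[U(X)+U(V)],\qquad p\geq -U(V).  \label{el}
\end{equation}

The mass function and its derivative are
\begin{equation}
\mu =M(r,f)=nr^{n+1}P\left( \frac{1-f}{r^{2}}\right) ,\qquad \gamma =-\frac{1}{M_{f}}=\frac{1}{nr^{n-1}P_{H}}>0.
\end{equation}
The Lovelock equations (see \cite{MWR} for their general spherical form) and the YM equation read
\begin{align}
\mu '& =r^{n}U,\qquad S'/S=\gamma r^{n-2}U_{Z}w'^{2},  \label{ein} \\
(S\Pi )'& =-(n-1)Sr^{n-4}U_{Z}\,w(1-w^{2}),\qquad \Pi =r^{n-2}U_{Z}fw'.  \label{ym}
\end{align}
The angular equation follows from the Bianchi identity. Let $\mathsf{f}(r,\mu )$ be the inverse of $M$, and put $\Phi (r,\mu ,w,u)=r^{n}U(\mathsf{f}u^{2}/r^{2}+V)$. With $u=w'$ the equations become
\begin{equation}
\mu '=\Phi ,\qquad S'=-S\Phi _{\mu },\qquad (S\Phi _{u})'=S\Phi _{w}.  \label{can}
\end{equation}
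By a black hole we mean an analytic solution on $r\geq r_{h}$ with $f(r_{h})=0<f'(r_{h})$, $f>0$ for $r>r_{h}$, $S>0$ and $S(\infty )=1$. Its mass parameter, normalized as in \cite{MH}, is $m=\mu (\infty )/4$. We write $\mu _{h}=M(r_{h},0)$.

We also need an autonomous form of the equations. Put $\nu =\sqrt{f}$, let a dot denote $d/d\tau =r\nu \,d/dr$, and define
\begin{gather}
y=\dot{w},\qquad \kappa =\frac{d}{d\tau }\ln (S\nu ),\qquad e=y^{2}+v=r^{4}Z,\qquad \chi =\frac{y^{2}}{e},\qquad \theta =\frac{ZU_{ZZ}}{U_{Z}}\in \lbrack k-1,q-1],  \notag \\
\beta =(4\theta +3-n)\nu -\kappa ,\qquad \Gamma =\gamma r^{n+1}XU_{Z},\qquad K=\tfrac{1}{2}r\gamma \,(M_{r}+r^{n}p).
\end{gather}
The Appendix shows that
\begin{gather}
\dot{r}=r\nu ,\qquad \dot{\nu}=\nu \kappa -\Gamma ,\qquad \dot{\kappa}=B-\kappa ^{2},\qquad \dot{w}=y,  \notag \\
(1+2\theta \chi )\,\dot{y}=\tfrac{1}{2}(1-2\theta \chi )v_{w}+\beta y,  \label{sys}
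\end{gather}
with the preserved constraint $\nu \kappa =K$. The function $B(r,\nu ^{2},w,y^{2})$ is given in (\ref{B}). Where $e>0$ this system is analytic, also at $\nu =0$. It implies
\begin{equation}
\dot{e}=\frac{2(v_{w}y+\beta y^{2})}{1+2\theta \chi },\qquad \dot{p}=4\nu ZU_{Z}-2XU_{Z}\,[\kappa +(n+1)\nu ].  \label{ep}
\end{equation}
For bounded $w$ we have $|v_{w}|\leq C\sqrt{v}$, and therefore
\begin{equation}
-C(1+|\beta |)\,e\leq \dot{e}\leq C(1+\max (\beta ,0))\,e.  \label{gr}
\end{equation}

\subsection{The Wu-Yang solution and radial perturbations}

Let $\delta \geq 0$. For a constant $\bar{w}\geq 0$, $\bar{w}\neq 1$, we introduce the comparison functions
\begin{equation}
\bar{V}=\frac{v(\bar{w})}{r^{4}},\qquad \bar{\mu}=\mu _{h}+\int_{r_{h}}^{r}r^{n}U(\bar{V})\,dr,\qquad \bar{f}=\mathsf{f}(r,\bar{\mu}),\qquad f_{0}=\mathsf{f}(r,\mu _{h}).
\end{equation}
Here $f_{0}$ is the vacuum metric function. For $\bar{w}=0$, $\bar{f}$ is the WY solution of \cite{MH}. Other values of $\bar{w}$ do not solve (\ref{ym}).

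The function $M_{r}(r,0)=n\sum (n+1-2s)\tilde{\alpha}_{s}r^{n-2s}$ is positive and non-decreasing, while $r^{n}U(\bar{V})$ decreases from $\infty $ to $0$. They agree at a single radius $r_{e}(\bar{w})$, and we write $r_{e}=r_{e}(0)$. Thus $M(r,0)-\bar{\mu}$ is strictly convex and $\bar{f}$ has at most two zeros. The zero $r_{h}$ is simple and outermost exactly when $r_{h}>r_{e}(\bar{w})$.

Now let $f$, $S$ and $w$ depend on time. Up to terms quadratic in $w_{t}$, Eqs. (\ref{ein}) are unchanged, the $tr$ equation is $\mu _{t}=\Phi _{u}w_{t}$, and the YM equation is
\begin{equation}
2(Ww_{t})_{t}=(S\Phi _{u})'-S\Phi _{w},\qquad W=\frac{r^{n-2}U_{Z}}{Sf}.
\end{equation}
Let $\xi $ and $\mu _{1}$ be the linear perturbations of $w$ and $\mu $ about any static solution. The two equations for $\mu $ show that $S(\mu _{1}-\Phi _{u}\xi )$ is independent of both $r$ and $t$. It therefore vanishes for every mode of nonzero frequency. Eliminating the metric perturbations gives
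\begin{gather}
2W\xi _{tt}=(S\Phi _{uu}\xi ')'-\mathcal{V}\xi ,  \notag \\
\mathcal{V}=S(\Phi _{ww}+2\Phi _{u}\Phi _{w\mu }+\Phi _{u}^{2}\Phi _{\mu \mu })-[S(\Phi _{uw}+\Phi _{u}\Phi _{u\mu })]'.
\end{gather}
We call the solution radially stable if
\begin{equation}
J[\xi ]=\int (S\Phi _{uu}\xi '^{2}+\mathcal{V}\xi ^{2})\,dr\geq 0\qquad \text{for all }\xi \in C_{c}^{\infty }(r_{h},\infty ).
\end{equation}
The Friedrichs extension of the pulsation operator in $L^{2}(Wdr)$ is then non-negative, so no mode grows exponentially. If $J$ takes a negative value, every self-adjoint extension has negative spectrum and the solution is unstable.

For the WY solution, in the coordinate $x=\int dr/(r^{n-2}U_{Z}f)$,
\begin{equation}
\tfrac{1}{2}J=\int \xi _{x}^{2}\,dx-(n-1)\int r^{n-4}U_{Z}\,\xi ^{2}\,dr.
\end{equation}
Since $r^{n-2}U_{Z}\sim r^{1-\delta }$, the coordinate $x$ covers the whole line if $\Lambda =0$, or if $\Lambda <0$ and $\delta \geq 2$. Take $\xi =\xi _{0}(x/L)$ with $\xi _{0}(0)\neq 0$. As $L\rightarrow \infty $ the first integral tends to zero, while the second stays away from zero. Hence \emph{every non-extremal WY black hole is unstable if $\Lambda =0$ and $\delta \geq 0$, or if $\Lambda <0$ and $\delta \geq 2$}. For ordinary YM theory in $d=4,5$ such instabilities are known \cite{BW,Brz}.

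\subsection{Stable solutions for $\Lambda <0$}

\textbf{Theorem 1.} \emph{Let $\Lambda <0$ and $\frac{d-1}{4}\leq k<\frac{d-1}{2}$. For every $\bar{w}\geq 0$, $\bar{w}\neq 1$, and every $r_{h}>r_{e}(\bar{w})$ there is a black hole with horizon $r_{h}$ and $w(\infty )=\bar{w}$ such that:}

\emph{(i) $w$ is monotone and lies between $\bar{w}$ and $1$, and $\bar{f}\leq f\leq f_{0}$.}

\emph{(ii) The black hole is radially stable.}

\emph{(iii) If $\delta >0$, its mass is finite. It is the least mass among all pairs $(w,\mu )$ which satisfy $\mu '=\Phi $ and $f>0$ on $r>r_{h}$, with $\mu (r_{h})=\mu _{h}$ and $w(\infty )=\bar{w}$.}

\emph{(iv) If $\bar{w}\neq 0$, or if the WY black hole with horizon $r_{h}$ is unstable, then $w$ is not constant and $\lim_{r\rightarrow \infty }(\mu -\bar{\mu})<0$.}

Negative $\bar{w}$ follow from the symmetry $w\rightarrow -w$, and $\bar{w}=1$ is realized by the vacuum. Since $r_{e}(\bar{w})\rightarrow 0$ as $\bar{w}\rightarrow 1$, every horizon radius carries a continuum of these solutions. For $\delta =0$ the mass diverges logarithmically, as it does in \cite{MH}. We prove the theorem in three steps.

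\subsubsection{Existence of a minimum}

The gradient energy is proportional to $f$, so it gives no control where $f$ is small. We therefore replace $\mathsf{f}$ in $\Phi $ by $\tilde{f}=\max (\mathsf{f},\bar{f}/2)$ and call the result $\tilde{\Phi}$. The cutoff will turn out to be inactive. Both $\bar{f}$ and $f_{0}$ have a simple zero at $r_{h}$ and grow like $|H_{0}|r^{2}$. Hence $\bar{f}/2\leq \tilde{f}\leq C\bar{f}$ for $\mu \geq \mu _{h}$.

Let $\mathcal{I}$ be the closed interval between $\bar{w}$ and $1$. Let $\mathcal{A}$ consist of the locally absolutely continuous functions $w:(r_{h},\infty )\rightarrow \mathcal{I}$ with $w(\infty )=\bar{w}$ and
\begin{equation}
T[w]=\int_{r_{h}}^{\infty }r^{n}U(\bar{f}w'^{2}/r^{2})\,dr<\infty .
\end{equation}
For $w\in \mathcal{A}$, Carath\'{e}odory's existence theorem gives a global solution of $\mu '=\tilde{\Phi}$, $\mu (r_{h})=\mu _{h}$. As $\tilde{\Phi}$ is non-increasing in $\mu $, the solution is unique and the comparison principle holds. The restriction to $\mathcal{I}$ costs nothing: replacing a real-valued $w$ by the point of $\mathcal{I}$ nearest to $|w|$ increases neither $|w'|$ nor $v$, and hence does not increase $\mu $.

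We minimize $\Delta \lbrack w]=\lim_{r\rightarrow \infty }(\mu -\bar{\mu})$, starting from
\begin{equation}
(\mu -\bar{\mu})'=r^{n}[U(Z)-U(V)]-r^{n}[U(\bar{V})-U(V)].  \label{split}
\end{equation}
The first term is non-negative, and its integral is at least $2^{-q}T$. The subtracted term lies between $0$ and $C|w-\bar{w}|/r$, because $\delta \geq 0$. For $r\geq 2r_{h}$, H\"{o}lder's inequality gives
\begin{equation}
|w-\bar{w}|\leq CT^{1/2k}r^{-\epsilon },\qquad \epsilon =\frac{d-1-2k}{2k}>0.  \label{hol}
\end{equation}
So $\Delta \in (-\infty ,\infty ]$ is well defined, and $\Delta \geq 2^{-q}T-C(1+T^{1/2k})$. Also $\Delta \lbrack \bar{w}]=0$.

A minimizing sequence $w_{i}$ thus has bounded $T$. Along a subsequence, $w_{i}\rightarrow w$ uniformly and $w_{i}'\rightarrow w'$ weakly in $L^{2k}$ on compact subsets of $(r_{h},\infty )$. By Helly's theorem the increasing functions $\mu _{i}$ may be assumed to converge pointwise to some $\mu _{\ast }$.

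We use the following lower semicontinuity theorem \cite{Iof}. If $g(r,z,u)\geq 0$ is continuous and convex in $u$, then $\int g\,dr$ is lower semicontinuous under strong $L^{1}$ convergence of $z$ and weak $L^{1}$ convergence of $u$. Together with (\ref{hol}), it gives $w\in \mathcal{A}$ and
\begin{equation}
\mu _{\ast }(r_{2})-\mu _{\ast }(r_{1})\geq \int_{r_{1}}^{r_{2}}\tilde{\Phi}(r,\mu _{\ast },w,w')\,dr,\qquad r_{h}\leq r_{1}<r_{2}.  \label{sup}
\end{equation}
Let $\mu $ be the mass function of $w$. If $\mu _{\ast }(r_{2})<\mu (r_{2})$, take $r_{1}=\sup \{r<r_{2}:\mu _{\ast }\geq \mu \}$. Then $\mu _{\ast }(r_{1})\geq \mu (r_{1})$, and (\ref{sup}) with the monotonicity of $\tilde{\Phi}$ gives a contradiction. Hence $\mu _{\ast }\geq \mu $. By (\ref{split}) and (\ref{hol}), $\Delta \lbrack w_{i}]\geq (\mu _{i}-\bar{\mu})(R)-CR^{-\epsilon }$. Letting $i\rightarrow \infty $ and then $R\rightarrow \infty $ shows that $w$ is a minimizer.

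\subsubsection{Removal of the cutoff, field equations and stability}

First, $\gamma $ is bounded for $r\geq r_{h}$, $\mu \geq \mu _{h}$ and $\mathsf{f}\geq 0$. Indeed, if $l\leq \frac{n+1}{2}$ is the multiplicity of $H_{0}$, then $P_{H}\geq cP^{1-1/l}$ on $(H_{0},r_{h}^{-2}]$. Since $P\geq cr^{-n-1}$, we get $\gamma \leq Cr^{2-(n+1)/l}\leq C$. Consequently
\begin{equation}
|\tilde{\Phi}_{\mu }|\leq Cr^{n}\left[ U(\bar{f}w'^{2}/r^{2})+U(\bar{V})\right] /\bar{f},  \label{lip}
\end{equation}
which is integrable on $[r_{1},\infty )$ for each $r_{1}>r_{h}$. A strict decrease of $\mu (r_{1})$, with $w$ unchanged beyond $r_{1}$, therefore strictly decreases $\Delta $. So a minimizer also minimizes $\mu (r_{1})$ at fixed $w(r_{1})$, which is Bellman's principle of optimality. Comparing with the function equal to $w(r_{1})$ on $(r_{h},r_{1}]$, we obtain
\begin{equation}
\mu (r_{1})\leq \mu _{h}+\int_{r_{h}}^{r_{1}}r^{n}U\left( \frac{v(w(r_{1}))}{r^{4}}\right) dr\leq \bar{\mu}(r_{1}).  \label{dp}
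\end{equation}
Thus $\bar{f}\leq f\leq f_{0}$, and the cutoff is inactive.

By (\ref{lip}) we may define $S=\exp \int_{r}^{\infty }\Phi _{\mu }dr$. Consider $w+\lambda \xi $ with $\xi \in C_{c}^{\infty }(r_{h},r_{1})$. Let $\mu ^{\lambda }$ and $S^{\lambda }$ solve the first two of Eqs. (\ref{can}), with $S^{\lambda }(r_{1})=S(r_{1})$. Then
\begin{equation}
S(r_{1})\frac{d\mu ^{\lambda }(r_{1})}{d\lambda }=\int S^{\lambda }(\Phi _{w}\xi +\Phi _{u}\xi ')\,dr.  \label{var}
\end{equation}
This vanishes at $\lambda =0$, which is (\ref{ym}). Since $\Phi _{u}$ is continuous in $r$ and strictly increasing in $u$, $w'$ is continuous. The solution is analytic wherever $e>0$, and the next step shows that this is everywhere.

At $\lambda =0$ we have $d\mu ^{\lambda }/d\lambda =\Phi _{u}\xi $. Differentiating (\ref{var}) again and integrating by parts, we find
\begin{equation}
0\leq \int S\left[ \Phi _{uu}\xi '^{2}+2(\Phi _{uw}+\Phi _{u}\Phi _{u\mu })\xi \xi '+(\Phi _{ww}+2\Phi _{u}\Phi _{w\mu }+\Phi _{u}^{2}\Phi _{\mu \mu })\xi ^{2}\right] dr=J[\xi ].
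\end{equation}
This is (ii).

For (iii), suppose that a competitor has smaller mass, and let $r_{1}\geq r_{h}$ be the last point where its mass function equals $\bar{\mu}$. Beyond $r_{1}$ it has $f>\bar{f}$, so it obeys the cutoff equation and has finite $T$ there. Project its amplitude to $\mathcal{I}$ and extend it as a constant below $r_{1}$. By comparison, this element of $\mathcal{A}$ has smaller mass than the minimizer, which is impossible.

For (iv), if $\min \Delta =0$ then the constant $\bar{w}$ is itself a minimizer. It must then solve (\ref{ym}) and satisfy (ii). So $\bar{w}=0$ and the WY black hole is stable.

\subsubsection{Regularity of the horizon}

Near $r_{h}$, Eq. (\ref{dp}) and $U_{Z}\leq C(1+U)$ give $\int_{r_{h}}^{r}(U+U_{Z})dr\leq C(r-r_{h})$. Hence $Z$ is bounded along some sequence $r\rightarrow r_{h}$, and $\Pi \rightarrow 0$ along it. Therefore
\begin{equation}
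S\Pi =-(n-1)\int_{r_{h}}^{r}Sr^{n-4}U_{Z}\,w(1-w^{2})\,dr.  \label{flux}
\end{equation}
Since $S$ is non-decreasing, $|\Pi |\leq C(r-r_{h})$. Moreover $|1-w|$ is non-decreasing, which completes (i), and $a=w(r_{h}+)$ exists.

Suppose that $a=1$, and let $r_{1}\geq r_{h}$ be the last point where $w=1$. Then $\liminf e=0$ as $r\downarrow r_{1}$. This follows from (\ref{dp}) if $r_{1}=r_{h}$, and from the continuity of $w'$ otherwise. Near $r_{1}$ the function $\kappa $ is bounded below; for $r_{1}=r_{h}$ this holds because $p\geq -U(\bar{V})$ and $r_{h}>r_{e}(\bar{w})$ make $K$ positive. The corresponding $\tau $-interval is finite, since $f\geq \bar{f}$. Now (\ref{gr}) forces $e=0$ just beyond $r_{1}$, a contradiction.

So $a\neq 1$, $e>0$ everywhere, and $U_{Z}\geq c$ near the horizon. The bound on $\Pi $ makes $w'$ bounded, so $X\rightarrow 0$. By (\ref{ein}), $S$ and $f'=\gamma (M_{r}-r^{n}U)$ have positive limits at $r_{h}$. By (\ref{flux}), $w'$ has a limit too. The Appendix shows that such a solution is analytic at $r_{h}$. This proves Theorem 1.

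\subsubsection{Sharpness of the range}

If $\delta \leq 0$ and $\bar{w}\neq \pm 1$, then $\mu '\geq cr^{-1-\delta }$ at large $r$ and the mass is infinite.

If $k\geq \frac{d-1}{2}$, no black hole of finite mass has bounded $w>0$ with $w(r_{h})\neq 1$. For such a solution (\ref{flux}) would give $\Pi $ a fixed sign and $|\Pi |\geq c$ at large $r$. But $|w'|\leq \eta /r$ with $\eta \leq 1$ implies $|\Pi |\leq C\eta \,r^{d-1-2k}\leq C\eta $. So $|w'|>\eta /r$ for a small $\eta $ and all large $r$, and $w$ is unbounded. The endpoints obtained in \cite{MH} from the energy conditions are thus also the endpoints for nodeless charged hair of finite mass.

\subsection{Infinitely many solutions for $\Lambda =0$}

\textbf{Theorem 2.} \emph{Let $\Lambda =0$ and $\delta >0$.}

\emph{(i) Suppose that $\delta ^{2}<4(d-3)$. For every $r_{h}>0$ and every integer $j\geq 1$ there is an asymptotically flat black hole of finite mass with horizon $r_{h}$, such that $|w|<1$, $w$ has exactly $j$ zeros and $w(\infty )=(-1)^{j}$. If $r_{h}>r_{e}$, these converge locally uniformly to the WY black hole as $j\rightarrow \infty $, and their masses converge to its mass.}

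\emph{(ii) Suppose that $\delta ^{2}>4(d-3)$ and fix $r_{h}>r_{e}$. Then the number of zeros is bounded over all black holes with non-constant $w$ and $|w|<1$.}

Equality cannot occur, since $\delta =2l$ and $d=l^{2}+3$ would give $4k=(l+1)^{2}+1$. If $k$ is the smallest power with $\delta >0$, then (i) applies in $d=4$ and in every $d\geq 6$.

We shoot from the horizon with $a=w(r_{h})\in (a_{0},1)$. Here $a_{0}=0$ if $r_{h}\geq r_{e}$, and otherwise $a_{0}\in (0,1)$ is defined by $r_{e}(a_{0})=r_{h}$. The Appendix provides these orbits of (\ref{sys}), depending analytically on $a\in \lbrack a_{0},1)$. We follow each orbit while it stays in the region $\mathcal{R}=\{|w|<1,\ \nu >0\}$, and denote by $z(a)$ the number of zeros of $w$ met there. They are simple, because the set $w=y=0$ is invariant.

\subsubsection{Uniform bounds}

In $\mathcal{R}$ we have $\mu >0$, hence $\nu <1$ and $\gamma \leq r^{1-n}/n$. The Appendix shows that $B>0$ whenever $K=0$. Since $\kappa $ starts at $+\infty $, it can never reach zero. Thus $\kappa >0$ and $\beta <4q$.

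Equation (\ref{sys}) now gives $d(y^{2})/d\tau \leq C(1+y^{2})|\dot{w}|$. Each monotone arc of $w$ begins with $y=0$ and has length at most $2$. So $y$ is bounded, uniformly in $a$.

It follows that $\mu '\leq Cr^{-1-\delta }$, and $\mu $ is uniformly bounded. At large $r$ we have, uniformly in $a$, $1-f=O(r^{1-n})$, $\kappa =O(r^{1-n})$ and $\beta \rightarrow \delta $. Choose $R_{0}>r_{h}$ such that $\nu \geq \frac{1}{2}$ and $\delta \nu -\kappa \geq \frac{\delta }{2}$ for $r\geq R_{0}$. There the function $E=r^{4k}p$ is uniformly bounded, and by (\ref{ep}) and (\ref{el})
\begin{equation}
\dot{E}=r^{4k}\left[ 2XU_{Z}(\delta \nu -\kappa )+4\nu (ZU_{Z}-kU)\right] \geq cy^{2k},\qquad E\leq Cy^{2}-c_{k}v^{k}.  \label{lya}
\end{equation}

This has the following consequence, for a sufficiently small $\eta >0$:

$(\ast )$ \emph{If $|w|>\frac{1}{2}$ and $E>-\eta $ at some $r\geq R_{0}$, then $w$ has at most one further zero.}

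Indeed, the second inequality in (\ref{lya}) keeps $|y|$ above a fixed constant whenever $|w|\leq \frac{1}{2}$. On the way from $|w|=\frac{1}{2}$ to $w=0$, $E$ therefore gains a fixed amount, which exceeds $\eta $ if $\eta $ is small. After that $E>0$, so $y$ cannot vanish again.

Finally, let $\Omega $ be the set where $r$ is sufficiently large and $w^{2}+y^{2}$ is sufficiently small. With $\varphi $ the polar angle of $(w,y)$, we have in $\Omega $
\begin{equation}
\dot{y}=-(n-1+o(1))w+(\delta +o(1))y,\qquad \dot{\varphi}=-\frac{y^{2}-\delta wy+(n-1)w^{2}}{w^{2}+y^{2}}+o(1).  \label{ang}
\end{equation}
The errors are uniform in $a$, and are as small as we wish by the choice of $\Omega $.

\subsubsection{Four types of orbit}

While $r$ is bounded, so is $B$, and hence so is $\kappa $ away from $\tau =0$. By (\ref{gr}), $e$ cannot vanish at finite $\tau $. So an orbit either reaches the boundary of $\mathcal{R}$ or remains in $\mathcal{R}$ for all $\tau $. At $\nu =0$ the constraint and (\ref{el}) give
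\begin{equation}
r^{n}U(V)\geq M_{r}(r,0)>0,\qquad \text{so that }|w|\neq 1\text{ and }r\leq r_{e}.  \label{eq}
\end{equation}

We also note that if $\int^{\infty }y^{2k}d\tau <\infty $ and $\beta $ is bounded, then $y\rightarrow 0$, since $\dot{y}$ is bounded. In that case $w$ converges to $0$ or $\pm 1$. Otherwise it would have a limit point with $v_{w}\neq 0$, and $\dot{y}$ would stay away from zero on arbitrarily late intervals of unit length. There are four possibilities.

\emph{Exit.} The orbit reaches $|w|=1$. There $\nu >0$ by (\ref{eq}), and $y^{2}=e>0$. This type is open in $a$, and $z$ is locally constant on it.

\emph{Equator.} The orbit reaches $\nu =0$ with $|w|<1$. If $A>0$ solves $\dot{A}=\kappa A$, then
\begin{equation}
\frac{d}{d\tau }\frac{\nu }{A}=-\frac{\Gamma }{A}.  \label{nuA}
\end{equation}
The zeros of $y$ are isolated, so $\nu $ changes sign. This type is also open.

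\emph{Global.} The orbit stays in $\mathcal{R}$ and $r\rightarrow \infty $. By (\ref{lya}), $\int^{\infty }y^{2k}d\tau <\infty $. The limit $w=0$ is excluded, because both eigenvalues of the limiting linear system in (\ref{ang}) have positive real part. So $w\rightarrow \pm 1$, $z$ is finite and $E\rightarrow 0$. Since $\dot{S}/S=\Gamma /\nu =O(r^{1-n-\delta })$, this is an asymptotically flat black hole of finite mass. Nearby orbits reach $R_{0}$, so they are of exit or global type. By $(\ast )$ they have $z(a)$ or $z(a)+1$ zeros.

\emph{Throat.} The orbit stays in $\mathcal{R}$ and $r$ is bounded. Then $\int \nu \,d\tau <\infty $, and $\nu \rightarrow 0$ because $\dot{\nu}$ is bounded. The equation for $\nu $ gives $\int^{\infty }\Gamma d\tau <\infty $, and $\Gamma \geq cy^{2k}$. Hence $y\rightarrow 0$ and $w$ converges to $0$ or $\pm 1$. As $K\rightarrow 0$, the limits are $w=0$ and $r=r_{e}$. There $B$ has a positive value $\kappa _{\ast }^{2}$, and the Riccati equation gives $\kappa \rightarrow \kappa _{\ast }$. The orbit tends to the equilibrium $O_{\ast }$ given by $(r,\nu ,\kappa ,w,y)=(r_{e},0,\kappa _{\ast },0,0)$.

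We call $a$ regular if its orbit is of exit or global type. The regular values form an open set, on which $z$ is finite, locally bounded and lower semicontinuous.

\subsubsection{The two ends of the shooting interval}

Fix $\bar{w}\in (a_{0},1)$. As long as $e\leq v(\bar{w})$ we have $f\geq \bar{f}$, which bounds the $\tau $-length of $[r_{h},R_{0}]$. By (\ref{gr}) and continuity, $e\leq Cv(a)$ on this whole interval when $a$ is close to $1$. Such $a$ are regular, and $z(a)\leq 1$ by $(\ast )$.

Let $(a_{\ast },1)$ be the maximal interval of regular values, and assume $\delta ^{2}<4(n-1)$. We claim that
\begin{equation}
z(a)\rightarrow \infty \qquad \text{as }a\downarrow a_{\ast }.  \label{inf}
\end{equation}
By (\ref{ang}), $\dot{\varphi}\leq -c$ in $\Omega $. It is therefore enough to show that every sequence $a_{i}\downarrow a_{\ast }$ has a subsequence whose orbits approach an orbit with $w\equiv 0$ and $r\rightarrow \infty $. They then spend arbitrarily long times in $\Omega $.

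If $r_{h}>r_{e}$, there are no equator or throat orbits. So $a_{\ast }=0$, and the limiting orbit is the WY black hole.

If $r_{h}\leq r_{e}$, the orbit of $a_{\ast }$ tends to $O_{\ast }$. For $a_{\ast }>a_{0}$ it is of throat type, since the regular and equator sets are open. For $a_{\ast }=a_{0}$ and $r_{h}=r_{e}$ it is $\nu =w=0$, $\kappa =\kappa _{\ast }\coth \kappa _{\ast }\tau $. The case $a_{\ast }=a_{0}$ with $r_{h}<r_{e}$ does not occur. There $\nu /A$ starts at zero and becomes negative by (\ref{nuA}), so values just above $a_{0}$ are of equator type.

At $O_{\ast }$ the equation for $w$ linearizes to $\ddot{w}+\kappa _{\ast }\dot{w}+(n-1)w=0$. Hence some positive definite quadratic form in $(w,y)$ is non-increasing in a small closed ball about $O_{\ast }$. The orbits of $a_{i}$ come arbitrarily close to $O_{\ast }$. Being regular, they then leave the ball, after times which tend to infinity. A limit point of their points of departure has $w=y=0$ and $\nu \geq 0$, and its whole backward orbit lies in the ball.

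If $\nu =0$ at this point, the constraint gives $r=r_{e}$, so $\kappa \neq \kappa _{\ast }$. The backward orbit of $\dot{\kappa}=\kappa _{\ast }^{2}-\kappa ^{2}$ would then leave the ball. Hence $\nu >0$. On the forward orbit $w\equiv 0$, $\kappa $ stays positive as before, and $\dot{\nu}=\nu \kappa >0$. Thus $r\rightarrow \infty $, which proves (\ref{inf}).

\subsubsection{Counting the zeros}

For $j\geq 1$ put
\begin{equation}
a^{(j)}=\inf \{a\in (a_{\ast },1):z(a)\leq j\}.
\end{equation}
By the previous step $a_{\ast }<a^{(j)}<1$. Lower semicontinuity gives $z(a^{(j)})\leq j$, whereas $z\geq j+1$ to the left of $a^{(j)}$. So $z$ is not locally constant at $a^{(j)}$, and the orbit is global. Nearby values of $z$ exceed $z(a^{(j)})$ by at most one, so $z(a^{(j)})=j$.

Since $z$ is locally bounded, $a^{(j)}\downarrow a_{\ast }$. For $r_{h}>r_{e}$ this limit is $0$, and the bounds on $\mu '$ and $\dot{S}/S$ allow dominated convergence. This proves (i).

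For (ii), all $a\in (0,1)$ are regular, and it suffices to bound $z$ as $a\rightarrow 0$. On a fixed interval of $r$, $w/a$ converges in $C^{1}$ to a nontrivial solution of the linearized equation. So the number of zeros in that interval is bounded.

At larger $r$, (\ref{ang}) gives $\dot{\varphi}>0$ on the line $y=\delta w/2$ in $\Omega $. Between a zero of $w$ and the next zero of $y$ the orbit crosses this line clockwise. It must do so outside $\Omega $, where $|y|\geq c$ on the line. As $\dot{y}$ is bounded, (\ref{lya}) shows that each such passage raises $E$ by a fixed amount. Since $E$ is bounded, so is the number of passages. This proves Theorem 2.

\subsection{The Chern-Simons black hole in $11$ dimensions}

As an application we take the Chern-Simons (CS) couplings \cite{BTZ} in $d=11$ with unit radius, $P=\frac{1}{5}(1+H)^{5}$. As in \cite{MH}, the hierarchy is $U=c_{3}Z^{3}+c_{4}Z^{4}$, with $c_{3}>0$. The WY solution is
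\begin{equation}
\bar{f}=1+r^{2}-\left[ \frac{5}{9}\left( 4\bar{m}-\frac{32c_{3}}{r^{2}}-\frac{128c_{4}}{3r^{6}}\right) \right] ^{1/5},\qquad \bar{m}=\frac{9}{20}(1+r_{h}^{2})^{5}+\frac{8c_{3}}{r_{h}^{2}}+\frac{32c_{4}}{3r_{h}^{6}}.
\end{equation}
Its temperature is positive when
\begin{equation}
9r_{h}^{8}(1+r_{h}^{2})^{4}>32c_{3}r_{h}^{4}+128c_{4}.  \label{T}
\end{equation}
Its specific heat shows no phase transition \cite{MH}. Nevertheless $\delta =2$, so it is dynamically unstable for every $r_{h}$ obeying (\ref{T}).

For each such $r_{h}$, Theorem 1 with $\bar{w}=0$ gives a radially stable black hole with the same horizon radius and the same limiting gauge potential, hence the same magnetic charge. Its amplitude decreases from a positive value to zero, and
\begin{equation}
\bar{f}\leq f\leq r^{2}-r_{h}^{2},\qquad \frac{9}{20}(1+r_{h}^{2})^{5}<m<\bar{m}.
\end{equation}
The instability and the lighter stable black hole occur whenever $\delta \geq 2$ in Theorem 1. For the full hierarchy of \cite{MH} this means $d=6,7,10,11,14,15,\ldots $

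\section{Conclusion}

The WY metric is only one of many static, spherical black holes of Lovelock gravity with a YM hierarchy. For $\Lambda <0$ there is a continuous family of radially stable solutions, bounded on both sides by explicit metric functions. When $\delta \geq 2$, the non-extremal WY solution is never the lightest one with its horizon radius and charge. For $\Lambda =0$ it is unstable, and below the threshold $\delta ^{2}=4(d-3)$ it is the limit of an infinite sequence of colored black holes of finite mass.

The new solutions are established by existence proofs and are not given in closed form. Our stability result concerns linear perturbations which preserve the $O(d-1)$ symmetry. Other perturbations, the uniqueness of the minimizers and solutions with a regular center are not settled here.

\bigskip

\noindent \textbf{APPENDIX: The Autonomous System}

\setcounter{subsection}{0}
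\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\subsection{Derivation}

Differentiating $\mu =M(r,f)$ gives $f'=\gamma (M_{r}-r^{n}U)$, that is, $\dot{\nu}=K-\Gamma $. The second of Eqs. (\ref{ein}) is $\dot{S}/S=\Gamma /\nu $. Together they give $\nu \kappa =K$. Equation (\ref{ym}) becomes
\begin{equation}
\frac{d}{d\tau }\left( S\nu r^{n-3}U_{Z}\,y\right) =\tfrac{1}{2}S\nu r^{n-3}U_{Z}\,v_{w}.
\end{equation}
With $\dot{U}_{Z}/U_{Z}=\theta (\dot{e}/e-4\nu )$, this yields the last equation of (\ref{sys}), and then (\ref{ep}).

On functions of $(r,f)$ we have $d/d\tau =\nu \mathcal{D}$, where $\mathcal{D}=r\partial _{r}+2(K-\Gamma )\partial _{f}$. Using (\ref{ep}) we find $\dot{K}=\nu B-\Gamma \kappa $, with
\begin{equation}
B=K\,\mathcal{D}\ln (r\gamma )+\tfrac{1}{2}r\gamma \left[ \mathcal{D}M_{r}+r^{n}(4ZU_{Z}-2XU_{Z}-nU)\right] .  \label{B}
\end{equation}
Differentiating $\nu \kappa =K$ now gives $\dot{\kappa}=B-\kappa ^{2}$. Conversely, along any solution of (\ref{sys}) the quantity $\mathcal{C}=\nu \kappa -K$ obeys $\dot{\mathcal{C}}=-2\nu K_{f}\,\mathcal{C}$. So the constraint is preserved.

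\subsection{Sign of $B$}

For $f<1$, the expansion $M=n\sum \tilde{\alpha}_{s}r^{n+1-2s}(1-f)^{s}$ gives $M_{r}>0$, $M_{rr}\geq 0$ and $M_{rf}\leq 0$. Suppose that $K=0$. Then $p<0$, so $2XU_{Z}<U$ and
\begin{equation}
4ZU_{Z}-2XU_{Z}-nU>\delta \,U,\qquad \mathcal{D}M_{r}=rM_{rr}-2\Gamma M_{rf}\geq 0.
\end{equation}
Hence $B>0$ when $\delta \geq 0$.

\subsection{Expansion at the horizon}

Place the horizon at $\tau =0$ and let $a\neq \pm 1$. We use $x=\tau ^{2}$ and the variables
\begin{equation}
\mathbf{u}=\left( r,w,\frac{\nu }{\tau }\right) ,\qquad \zeta _{1}=\frac{y}{\tau }-\frac{v_{w}}{4},\qquad \zeta _{2}=\frac{\kappa }{\tau }-\frac{1}{\tau ^{2}}-\frac{B(r,0,w,0)}{3}.
\end{equation}
System (\ref{sys}) takes the form $d\mathbf{u}/dx=\mathbf{g}$ and $x\,d\zeta _{i}/dx=-\lambda _{i}\zeta _{i}+xh_{i}$. Here $\lambda _{1}=1$, $\lambda _{2}=\frac{3}{2}$, and $\mathbf{g}$, $h_{i}$ are analytic in $(x,\mathbf{u},\zeta )$. The solutions which are continuous at $x=0$ are the fixed points of
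\begin{equation}
\mathbf{u}=\mathbf{u}(0)+\int_{0}^{x}\mathbf{g}\,ds,\qquad \zeta _{i}=x^{-\lambda _{i}}\int_{0}^{x}s^{\lambda _{i}}h_{i}\,ds.
\end{equation}
This map is a contraction for small real or complex $x$. So there is exactly one such solution, and it is analytic in $x$ and $\mathbf{u}(0)$ (compare \cite{BFM}).

The constraint fixes $\mathbf{u}(0)=(r_{h},a,\nu _{1})$, where
\begin{equation}
\nu _{1}=\tfrac{1}{2}r_{h}\gamma \left[ M_{r}(r_{h},0)-r_{h}^{n}U(v(a)/r_{h}^{4})\right] .
\end{equation}
The value $\nu _{1}=0$ is allowed. If $\nu _{1}>0$, then $r-r_{h}=\frac{1}{2}r_{h}\nu _{1}x+\ldots $, so the solution is analytic in $r$ and the horizon is non-degenerate.

Finally, consider a solution for which $S$ and $f'$ have positive limits at $r_{h}$ and $w'$ has a finite limit. Then $\nu /\tau $ and $y/\tau $ have limits. The function $A=S\nu $ obeys $\ddot{A}=BA$ with $A(0)=0<\dot{A}(0)$, so $\zeta _{2}\rightarrow 0$. The solution therefore coincides with the analytic one.

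\end{document}
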